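# Optimal sample exponents for learning and removing tensor-network readout errors

Claude

*Autonomous unpublished manuscript*

## Abstract

Matrix product operators (MPOs) describe correlated readout errors compactly, but their nearly linear calibration cost has so far rested on small simulations. We prove this scaling with a polynomial-time algorithm and determine the sample exponent of the subsequent mitigation. Consider a chain of $N$ qubits, a total variation error $\varepsilon$, and any $\gamma>0$. A readout MPO with bounded bond dimension, finite Markov length, and a regularity property shared by all uniformly positive tensors is learned from $O((N/\varepsilon^2)^{1+\gamma})$ shots. The exponent is independent of the Markov length, and no condition on singular values is needed. If the ideal distribution has bounded bond dimension and Markov length $\xi$, readout errors are removed from the whole distribution with $O(N(N/\varepsilon^2)^{1+2\kappa\xi+\gamma})$ shots, including calibration. Here $\kappa$ is the noise amplification rate per qubit. The prefactor $N$ disappears for regular distributions. Lower bounds match these three exponents as $\gamma\to0$, and show that the calibration exponent must grow with the Markov length if the bond dimension is unrestricted.

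## I. Introduction

Every quantum experiment ends with a measurement, and on present hardware each qubit is misread with a probability of order one percent. Crosstalk correlates these errors, and they accumulate in any quantity that involves many qubits [1,2]. The number of shots needed to learn and undo them therefore limits the size of a useful experiment.

Readout error mitigation (REM) first estimates an error matrix and then corrects the data. Guo and Yang [3] proposed representing this matrix by an MPO trained on a likelihood. Their simulations of a nearest-neighbor noise model with $N\le20$ indicated a nearly linear calibration cost. They also mitigated sampling problems by fitting a matrix product state (MPS) to the ideal distribution. Both fits are nonconvex, and neither has a bound on its sample cost or running time. The rigorous polynomial-time methods known to us for general short-range models either require well-conditioned tensors [4–6] or have a sample exponent that grows with the Markov length [7].

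Here we remove both restrictions. The main idea is to probe a window of logarithmic length with products of coarse test functions on blocks of constant length $b$. There are only polynomially many such products. The bond dimension ensures that they lose only a factor independent of $b$ per block, so a large $b$ makes the total loss an arbitrarily small power of

$$S=N/\varepsilon^2 .$$

This gives polynomial-time algorithms for (i) characterization of regular short-range MPO noise from $O(S^{1+\gamma})$ shots, (ii) mitigation of global sampling and all bounded diagonal observables for short-range MPS distributions from $O(NS^{1+2\kappa\xi+\gamma})$ shots, and (iii) the same mitigation from $O(S^{1+2\kappa\xi+\gamma})$ shots in the regular case.

We then prove that no estimator, whatever its running time, improves these exponents by more than $\gamma$. We also show that locality alone forces a calibration cost of $S^{1+\xi\ln2}$ up to logarithms, so the tensor-network structure is what permits almost linear scaling. All results are analytical.

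## II. Sample cost of characterization and mitigation

Let $\Lambda_{\mathbf x,\mathbf y}$ be the probability of recording $\mathbf x\in\{0,1\}^N$ when the true outcome is $\mathbf y$. We assume independent shots, ideal preparation of basis states, and ideal single-qubit Pauli gates. Errors are measured by $\mathrm{TV}(\mu,\nu)=\frac12\|\mu-\nu\|_1$.

### A. Characterization of the error matrix

Calibration with uniformly random inputs, as in Ref. [3], samples

$$J(\mathbf x,\mathbf y)=2^{-N}\Lambda_{\mathbf x,\mathbf y},\tag{1}$$

a distribution on a chain with four symbols per site. One may also apply random bit flips before the readout and undo them in the record [8,9]. This twirl turns an ideal distribution $P$ into

$$P_{\rm noisy}=q*P,\qquad q(\mathbf e)=2^{-N}\sum_{\mathbf y}\Lambda_{\mathbf y\oplus\mathbf e,\mathbf y},\tag{2}$$

where $*$ is convolution modulo two. A calibration shot supplies the sample $\mathbf x\oplus\mathbf y$ of $q$.

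Spectral algorithms learn hidden Markov models at a cost that depends on inverse singular values [4,5]. For matrix product density operators without translation invariance, Fanizza *et al.* [6] obtain $\tilde O(N^3)$ samples with a similar dependence. Liu and Wild [7] assume only a Markov length $\xi$ and reconstruct quantum channels from $\tilde O((N/\varepsilon)^{c\xi+c'})$ samples, with constants $c,c'$. Other guarantees concern exactly Markovian distributions [10], or Hilbert–Schmidt fidelities of short-range correlated states [11].

Minimum-distance selection [12] needs few samples, but it searches a fine net of tensor networks. This net has superpolynomial size even on a window of logarithmic length. Some restriction on the model is also expected to be necessary, since general hidden Markov models contain the problem of learning parity with noise [4].

### B. Mitigation of observables and samples

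Inverting the error matrix estimates a bounded observable with an overhead $\|\Lambda^{-1}\|_{1\to1}^2$ [2], which equals $(1-2p)^{-2N}$ for independent flips of probability $p$. A small bond dimension alone cannot prevent this. The uniform distributions on even and odd strings have bond dimension two and disjoint supports, yet their noisy versions have relative entropy $O((1-2p)^{2N})$.

Scalable proposals therefore use further structure, such as sparse support [13] or conditional independence [14]. We use a finite Markov length and determine the resulting sample exponent.

## III. Tensor network characterization with almost linear cost

### A. Tensor network description of short-range correlations

Let $\mu(z_1,\dots,z_N)$ be a distribution with $d\le4$ symbols per site. It will stand for $J$, $q$, or $P$. Its marginal on a set $W$ is $\mu_W$.

We express bounded bond dimension by

$$\operatorname{rank}\,[\mu(z_I,z_{I^c})]\le R\quad\text{for every interval }I.\tag{3}$$

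The double-layer MPO of Ref. [3] with bond dimension $\chi$ gives $R\le\chi^4$ for both $J$ and $q$. Measuring an MPS of bond dimension $D$ in a product basis gives $R\le D^4$.

We say that $\mu$ has Markov length $\xi$ if, for some $A\ge1$ and all $k$ and $\ell\ge0$, the conditional mutual information obeys

$$I(z_k:z_{<k-\ell}\mid z_{k-\ell},\dots,z_{k-1})\le Ae^{-\ell/\xi}.\tag{4}$$

Finally, we call $\mu$ *regular* if, for all $k$ and $z$,

$$C^{-1}\le\frac{\mu(z)}{\mu(z_{\le k})\,\mu(z_{>k})}\le C,\qquad \mu(z_k)\ge\eta>0.\tag{5}$$

Marginals on intervals inherit Eqs. (3) and (5). For regular $\mu$, every configuration of $b$ consecutive sites has probability at least $(\eta/C)^b$. Every symbol has probability at least $\eta/C$ given the preceding interval.

All three conditions hold when $\mu(z)\propto T_1(z_1)\cdots T_N(z_N)$, with open boundaries, bounded bond dimension, and all tensor entries in $[a,1]$ for some $a>0$. Indeed, the entries of each partial product $T_1\cdots T_k$ lie within a factor $a$ of one another, which gives $C=a^{-2}$. Changing one symbol changes $\mu$ by at most a factor $1/a$, which gives $\eta=a/d$. By Birkhoff's theorem [15], each tensor contracts Hilbert's projective metric by a factor at most $(1-a)/(1+a)$. The left side of Eq. (4) is therefore at most $2\ln(1/a)[(1-a)/(1+a)]^\ell$.

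The brickwall model of Ref. [3], with single flips of probability $p_1$ and neighboring pair flips of probability $p_2$, has this form. Its bond variable records whether a pair flip occurred.

Throughout, the model parameters and $\gamma$ are known constants, on which $O(\cdot)$ may depend. We set $C=1$ in formulas when regularity is not assumed. Running time counts arithmetic operations.

### B. Learning a window from product tests

Fix an interval $W$, called a window, and divide it into $m$ consecutive blocks of at most $b$ sites. We use two norms for a test function $\phi$ on $W$, each with its dual error for an estimate $\hat\mu_W$:

$$\begin{aligned}
\|\phi\|_{\infty,\mu}&=\max_z|\phi(z)|,&\mathcal E_\infty&=\sum_z|\hat\mu_W(z)-\mu_W(z)|,\\
\|\phi\|_{2,\mu}&=(\mathbb E_\mu\phi^2)^{1/2},&\mathcal E_2&=\Big[\sum_z\frac{(\hat\mu_W(z)-\mu_W(z))^2}{\mu_W(z)}\Big]^{1/2}.
\end{aligned}\tag{6}$$

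The index $r\in\{2,\infty\}$ selects the case, and $r=2$ is used only for regular $\mu$. A *query of accuracy $\tau$* returns $\mathbb E_\mu\phi$ with error at most $\tau\|\phi\|_{r,\mu}$.

The reconstruction projects each block onto a small subspace, as in the higher-order singular value decomposition [16]. We find these subspaces with coarse nets, a device also used to approximate tensor norms [17].

**Step 1: rescaling.** For $r=\infty$, set $w_j=1$ on each block $j$, and put $s=1$ and $\tau'=\tau$.

For $r=2$, assume $\tau\le\tau_0=(\eta/C)^b/2$ and query the indicator of every configuration of every block. The answers $\pi_j$ approximate the block marginals within a factor of two. Equation (5) then gives

$$(2C)^{-m}\le\mu_W\Big/\bigotimes_j\pi_j\le(2C)^m.\tag{7}$$

Set $w_j=\pi_j^{-1/2}$, $s=2$, and $\tau'=(2C)^{m/2}\tau$.

In both cases, define $w=\bigotimes_jw_j$ and the entrywise product $f=w\mu_W$. In this subsection $\|\cdot\|$ is the ordinary $\ell_s$ norm. For any functional $\theta$ of dual norm at most one, the query $\phi=w\theta$ returns $\langle\theta,f\rangle$ within $\tau'$. The norm and its dual are multiplicative on tensor products. A matrix acting on one block has the same operator norm on the window as on that block.

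**Step 2: coarse tests.** Contracting all blocks of $f$ except $j$ with a functional $\boldsymbol\theta$ gives a vector $f[\boldsymbol\theta]$ on block $j$. Let $V_j$ be the span of these vectors. Then $\dim V_j\le R$ and $f\in\bigotimes_jV_j$.

By Eq. (3), every element of $V_j$ has the form $w_jv$, where $v$ has rank at most $R$ across each cut inside the block. If $\|v\|_2=1$, the MPS canonical form writes $v$ as a contraction of at most $b$ isometries of size at most $dR\times R$. Pad them with zeros and round their entries toward zero to multiples of $\Delta/(2bdR)$, where

$$\Delta=\frac{\min w_j}{4d^{b/2}\max w_j}.$$

Each isometry changes by at most $\Delta/(2b)$ in operator norm. The rounded vector $v'$ thus obeys $\|v-v'\|_2\le(1+\Delta/2b)^b-1\le\Delta$, and hence $\|w_j(v-v')\|\le\|w_jv\|/4$.

For every vector $v'$ that can be built on this grid, place in a set $\mathcal F_j$ one functional of dual norm one with $\langle\theta,w_jv'\rangle=\|w_jv'\|$. This requires no knowledge of $V_j$. Two triangle inequalities give

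$$\max_{\theta\in\mathcal F_j}|\langle\theta,u\rangle|\ge\tfrac12\|u\|\quad(u\in V_j),\qquad|\mathcal F_j|\le(5bdR/\Delta)^{dR^2b}.\tag{8}$$

Consequently, every functional of norm at most one on $V_j$ is twice a convex combination of elements of $\pm\mathcal F_j$ restricted to $V_j$. Otherwise a separating vector would violate Eq. (8).

**Step 3: subspaces.** For each $j$ and each product $\boldsymbol\theta=\bigotimes_{i\ne j}\theta_i$ with $\theta_i\in\mathcal F_i$, query all entries of $f[\boldsymbol\theta]$. Each estimated vector has Euclidean error at most $d^{b/2}\tau'$.

Select $R$ of these estimates greedily, always taking the one farthest in Euclidean distance from the span of those already selected. Stop early if this distance vanishes. Call the resulting span $\hat V_j$.

We bound the largest remaining distance $\zeta$ by the standard argument for pivoted QR factorization [18]. If $\zeta>0$, select one more vector and let $U$ have the $R+1$ selected vectors as columns. Gram–Schmidt orthogonalization gives $U=O\Sigma H$. Here $O$ has orthonormal columns, and $\Sigma$ is diagonal with entries at least $\zeta$. The matrix $H$ is unit upper triangular, and the greedy rule bounds its entries by one in modulus.

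Back substitution gives $|(H^{-1})_{ik}|\le2^{k-i-1}$ for $k>i$. All absolute row and column sums of $H^{-1}$ are then at most $2^R$, so the smallest singular value of $U$ is at least $2^{-R}\zeta$. But $U$ lies within $\sqrt{R+1}\,d^{b/2}\tau'$ of a matrix of rank at most $R$. Hence $\zeta\le2^R\sqrt{R+1}\,d^{b/2}\tau'$. Returning to the exact vectors and to the $\ell_s$ norm, every queried $\boldsymbol\theta$ satisfies

$$\operatorname{dist}(f[\boldsymbol\theta],\hat V_j)\le c_b\tau',\qquad c_b=d^b\big(1+2^R\sqrt{R+1}\big).\tag{9}$$

**Step 4: coefficients.** Choose an Auerbach basis of $\hat V_j$, meaning unit vectors $v_{j,\alpha}$ whose coordinate functionals $v^*_{j,\alpha}$ have norm one. Extend the functionals to the whole block without increasing their norms.

For $s=2$, an orthonormal basis suffices. For $s=1$, choose vertices of the unit ball of $\hat V_j$ that maximize the absolute determinant. Cramer's rule bounds the functionals, and their Hahn–Banach extensions are found by linear programming. These computations have constant size.

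The projection $\Pi_j=\sum_\alpha v_{j,\alpha}v^*_{j,\alpha}$ has norm at most $R$. Query the at most $R^m$ coefficients $\langle\bigotimes_jv^*_{j,\alpha_j},f\rangle$, and let $\hat f$ be the tensor with the returned coefficients in the basis $\bigotimes_jv_{j,\alpha_j}$. The output is $\hat\mu_W=\hat f/w$.

**Error analysis.** With $\Pi=\bigotimes_j\Pi_j$, we have $\|\hat f-\Pi f\|\le R^m\tau'$.

To bound the bias, fix $j$ and expand $f$ in Auerbach bases of the true spaces $V_i$, $i\ne j$. This gives at most $R^{m-1}$ terms. Each is a product of unit vectors with a vector $f[\boldsymbol\theta]$, where $\boldsymbol\theta$ is a product of functionals of norm one on the $V_i$. By Step 2, this vector is $2^{m-1}$ times a convex combination, with signs, of the vectors in Eq. (9). Since $1-\Pi_j$ annihilates $\hat V_j$ and has norm at most $R+1$,

$$\|(1-\Pi_j)f\|\le(2R)^{m-1}(R+1)c_b\tau'.$$

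The identity $1-\Pi=\sum_j\Pi_1\cdots\Pi_{j-1}(1-\Pi_j)$ now yields

$$\|\hat f-f\|\le(c_b+1)\,m\,(2R^2)^m\tau'.$$

For $r=2$, Eq. (7) converts this norm to $\mathcal E_2$ at the price of another factor $(2C)^{m/2}$. We have proved the following.

**Lemma 1.** *Let $\mu_W$ satisfy Eq. (3). For $r=2$, assume also regularity and $\tau\le\tau_0$. Then $e^{O(m)}$ queries of accuracy $\tau$, made in at most three rounds, give an estimate with*

$$\mathcal E_r\le K\tau,\qquad K=(c_b+1)\,m\,(4CR^2)^m.\tag{10}$$

The base of the exponential in $K$ is independent of $b$. No singular value of $\mu_W$ appears, because $\hat V_j$ need not be close to $V_j$. It only has to approximate the vectors in Eq. (9).

### C. Assembling the global model

Choose

$$\ell=\lceil\xi\ln(AS)\rceil,\qquad W_k=\{\max(1,k-\ell),\dots,k\}.$$

Write a configuration of $W_k$ as $(h,z_k)$, and let $g_k(z_k|h)$ be its true conditional probability. The Markov chain $\mu^{(\ell)}=\prod_kg_k$ has the same marginals on every $W_k$ as $\mu$, by induction on $k$. The chain rule and Eq. (4) give

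$$D_{\rm KL}(\mu\|\mu^{(\ell)})\le NAe^{-\ell/\xi}\le\varepsilon^2.\tag{11}$$

Suppose every window has an estimate with $\mathcal E_r\le\delta$. Set its negative entries to zero and normalize for each $h$, using the uniform distribution if all entries vanish. The resulting conditional probabilities $\tilde g_k$ satisfy

$$\mu(h)\,\|\tilde g_k(\cdot|h)-g_k(\cdot|h)\|_1\le2\|\hat\mu_{W_k}(h,\cdot)-\mu_{W_k}(h,\cdot)\|_1.\tag{12}$$

For $r=\infty$, output $\hat\mu=\prod_k\tilde g_k$. Replace the factors of $\mu^{(\ell)}$ one at a time, starting from the last. By Eq. (12), each replacement costs at most $\delta$ in total variation. Pinsker's inequality then gives $\mathrm{TV}(\mu,\hat\mu)\le\varepsilon/\sqrt2+N\delta$.

For $r=2$, let $\hat g_k(\cdot|h)$ be the Euclidean projection of $\tilde g_k(\cdot|h)$ onto the probability vectors with entries at least $\eta/C$. Output $\hat\mu=\prod_k\hat g_k$. This convex set contains $g_k(\cdot|h)$, so for each $h$

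$$D_{\rm KL}(g_k\|\hat g_k)\le\frac C\eta\|g_k-\hat g_k\|_2^2\le\frac C\eta\|g_k-\tilde g_k\|_1^2.$$

Equation (12) and the Cauchy–Schwarz inequality give $\mathbb E_h\|g_k-\tilde g_k\|_1^2\le4\delta^2$. By the chain rule, $D_{\rm KL}(\mu\|\hat\mu)\le\varepsilon^2+4CN\delta^2/\eta$.

In both cases, $\mathrm{TV}(\mu,\hat\mu)\le\varepsilon$ follows once the window errors are at most

$$\delta_\infty=\frac{\varepsilon}{4N}\qquad\text{or}\qquad\delta_2=\sqrt{\frac{\eta}{4CS}}.\tag{13}$$

The output is a nonnegative, normalized MPS of bond dimension at most $d^\ell=\mathrm{poly}(S)$. It can be sampled site by site.

### D. Sample cost and running time

We answer queries by the median of means. For a statistic with second moment $\sigma^2$, the median of $L$ averages of $M/L$ samples has error at most $2\sigma\sqrt{L/M}$, except with probability $e^{-L/8}$ [19]. The estimator does not need to know $\sigma$.

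Take

$$b=\left\lceil\frac{5\xi\ln(4CR^2)}{\gamma}\right\rceil,\qquad m=\left\lceil\frac{\ell+1}{b}\right\rceil.$$

Then $K=O(S^{\gamma/5}\ln S)$, and so

$$K^4\ln S=O(S^\gamma).\tag{14}$$

Since $m=O(\ln S)$, all windows together require $\mathrm{poly}(S)$ queries. Each test is a table of size $\mathrm{poly}(S)$, so the running time is polynomial. We use fresh samples in each of the three rounds and share them among all queries of that round. A union bound with $L=O(\ln S)$ shows that $O(\tau^{-2}\ln S)$ samples suffice. Choosing $\tau=\delta_r/K$, reduced to $\tau_0$ if necessary, proves our first result.

**Theorem 1.** *Let $\mu$ satisfy Eqs. (3) and (4), and fix $\gamma>0$. In time $\mathrm{poly}(S)$, one can find $\hat\mu$ with $\mathrm{TV}(\mu,\hat\mu)\le\varepsilon$, with probability at least $0.99$. The number of samples is $O(S^{1+\gamma})$ if $\mu$ is regular, and $O(NS^{1+\gamma})$ in general.*

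For $\mu=J$, normalizing the columns of $\hat J$ gives a stochastic matrix $\hat\Lambda$. The argument of Eq. (12) bounds its average column error by $2\varepsilon$. The distribution of $\mathbf x\oplus\mathbf y$ under $\hat J$ is within $\varepsilon$ of $q$, so it predicts the twirled readout within $\varepsilon$ for every input state. The theorem can also be applied directly to $\mu=q$. In particular, it gives almost linear calibration of the brickwall model at every system size.

## IV. REM of sampling problems and nonlocal observables

### A. Local amplification of statistical errors

Convolution commutes with taking marginals. The twirled data on a window therefore follow $q_W*P_W$, whatever correlations connect $W$ to the other qubits. Define

$$(\mathcal T\psi)(\mathbf y)=\sum_{\mathbf e}q_W(\mathbf e)\,\psi(\mathbf y\oplus\mathbf e),$$

so that $\mathbb E_{q*P}\psi=\mathbb E_P\mathcal T\psi$. We say that the noise has *amplification rate* $\kappa\ge0$ in the norm $r$ if, for a constant $\Gamma\ge1$ and every window, $\mathcal T$ is invertible and

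$$\|\mathcal T^{-1}\phi\|_{r,\,q*P}\le\Gamma e^{\kappa|W|}\,\|\phi\|_{r,P}\quad\text{for all }\phi.\tag{15}$$

This rate is easy to bound when the noise consists of independent mechanisms, each flipping a fixed set of bits with probability $p<1/2$. For $r=\infty$, each mechanism that touches $W$ contributes at most a factor $(1-2p)^{-1}$.

For $r=2$, suppose that a single bit flip changes $P$ by at most a factor $\rho$. Marginalization and convolution preserve this property. A mechanism acting on $\nu$ bits exchanges pairs of configurations. Conditioned on one such pair, $\psi=\mathcal T^{-1}\phi$ satisfies

$$\mathbb E\psi^2=\mathbb E\phi^2+\frac{p(1-p)}{(1-2p)^2}(\phi_0-\phi_1)^2,\qquad\mathbb E\phi^2\ge\frac{(\phi_0-\phi_1)^2}{2+\rho^\nu+\rho^{-\nu}},$$

where $\phi_0,\phi_1$ are the two values of $\phi$. The inequality follows from $\mathbb E\phi^2\ge\operatorname{Var}\phi$. Each mechanism therefore multiplies the squared norm by at most

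$$1+\frac{p(1-p)}{(1-2p)^2}\,(2+\rho^\nu+\rho^{-\nu}).\tag{16}$$

### B. Error mitigation with local inversion

We now answer queries about the ideal distribution using only calibration data and noisy data. Let $G=\Gamma e^{\kappa(\ell+1)}=O(S^{\kappa\xi})$, and let $\tau\le1$ be the desired accuracy.

First, apply Lemma 1 to every $q_W$ to obtain an estimate $\hat q_W$ with $\mathcal E_r\le\tau/(4G)$. This takes $O(G^2K^2\tau^{-2}\ln S)$ calibration shots. It does not require a finite Markov length of the noise.

Let $\hat{\mathcal T}$ be convolution with $\hat q_W$. In the norms of Eq. (15),

$$\|(\hat{\mathcal T}-\mathcal T)\psi\|_{r,P}\le\frac{\tau}{4G}\|\psi\|_{r,\,q*P}.\tag{17}$$

For $r=\infty$ this is the triangle inequality. For $r=2$, the Cauchy–Schwarz inequality gives

$$|(\hat{\mathcal T}-\mathcal T)\psi(\mathbf y)|^2\le\mathcal E_2^2\sum_{\mathbf e}q_W(\mathbf e)\,\psi(\mathbf y\oplus\mathbf e)^2,$$

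and averaging over $P_W$ proves the claim. A Neumann series now shows that $\hat{\mathcal T}$ is invertible, with $\|\hat{\mathcal T}^{-1}\|\le2G$.

Given a test $\phi$, evaluate $\psi=\hat{\mathcal T}^{-1}\phi$ on the noisy data. Its second moment is at most $4G^2\|\phi\|_{r,P}^2$. By Eq. (17), its bias is

$$|\mathbb E_{q*P}\psi-\mathbb E_P\phi|=|\mathbb E_P(\mathcal T-\hat{\mathcal T})\psi|\le\tfrac\tau2\|\phi\|_{r,P}.$$

The median of means over $O(G^2\tau^{-2}\ln S)$ noisy shots therefore answers all queries with accuracy $\tau$. The matrices being inverted have size at most $2^{\ell+1}=\mathrm{poly}(S)$.

### C. Sample cost and examples

Apply Lemma 1 to every $P_{W_k}$ with $\tau=\delta_r/K$, again reduced to $\tau_0$ if necessary, and assemble the windows as in Sec. III C. The total number of shots is $O(G^2K^4\delta_r^{-2}\ln S)$. Equations (13) and (14) give the second result.

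**Theorem 2.** *Let the unknown distributions $P$ and $q$ satisfy Eq. (3), let $P$ have Markov length $\xi$, and fix $\gamma>0$. In time $\mathrm{poly}(S)$, one can construct an efficiently samplable $\hat P$ with $\mathrm{TV}(P,\hat P)\le\varepsilon$, with probability at least $0.99$. The combined number of calibration and experimental shots is*

*(a) $O(NS^{1+2\kappa\xi+\gamma})$ if Eq. (15) holds with $r=\infty$;*

*(b) $O(S^{1+2\kappa\xi+\gamma})$ if $P$ and $q$ are regular and Eq. (15) holds with $r=2$.*

The same $\hat P$ predicts all diagonal observables with $|O|\le1$ simultaneously within $2\varepsilon$, including strings of weight $N$. Part (a) allows vanishing probabilities. It covers the GHZ and staggered-basis cluster distributions studied in Ref. [3], which are Markov chains of order one and two.

For the brickwall parameters of that work, $p_1=0.03$ and $p_2=0.005$, we may take $\kappa=-\ln[(1-2p_1)(1-2p_2)]$ in part (a). The cost is then $O(NS^{1+0.144\xi+\gamma})$. For a regular $P$ with $\rho=2$, Eq. (16) and part (b) give $O(S^{1+0.17\xi+\gamma})$.

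For comparison, one could invert the full histogram of each window. Under independent noise, Parseval's identity bounds the mean squared $\ell_1$ error from $M$ shots by $(1+e^{2\kappa})^{|W|}/M$. This replaces $2\kappa\xi$ in part (a) by $\xi\ln(1+e^{2\kappa})$. At $p=0.03$, that is $0.76\xi$ in place of our $0.124\xi$.

## V. Optimality of the sample exponents

Fix $\xi,\kappa>0$, $A,\Gamma\ge1$, $R\ge4$, $C>1$, and $0<\eta<(1-e^{-\kappa})/2$. Let $N$ be large and $N^{-c}\le\varepsilon\le1/33$ for a constant $c$.

### A. Construction of hard distributions

Set

$$t=\lfloor\xi\ln(S/\ln^2S)\rfloor,\qquad n=\lfloor N/(t+1)\rfloor.$$

Divide the chain into $n$ independent cells, and make any remaining bits uniform. Cell $j$ contains $t$ uniform bits $\mathbf u$ followed by a flag bit $v$, with

$$\Pr(v=1|\mathbf u)=a\,[1+\beta\sigma_j(\mathbf u)],\qquad\sigma_j(\mathbf u)\in\{\pm1\}.\tag{18}$$

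We use three families.

| Family | $a$ | $\beta$ | $\sigma_j(\mathbf u)$ | $\lambda=1-2p$ |
|---|---|---|---|---|
| (a) | $1/(2n)$ | $33\varepsilon$ | $\pm(-1)^{u_1+\dots+u_t}$ | $e^{-\kappa}$ |
| (b) | $1/2$ | $33\varepsilon/\sqrt n$ | $\pm(-1)^{u_1+\dots+u_t}$ | $e^{-\kappa}/\sqrt{1-\beta^2}$ |
| (c) | $1/2$ | $33\varepsilon/\sqrt n$ | arbitrary | not used |

In (a) and (b), the distribution is the ideal $P$, observed through known independent flips of probability $p$. In (c), it is the noise $q$, with $\Lambda_{\mathbf x,\mathbf y}=q(\mathbf x\oplus\mathbf y)$. Any calibration shot can then be simulated from one sample of $q$.

We first check the hypotheses. The left side of Eq. (4) vanishes unless site $k$ is a flag and $\ell<t$. In that case it is at most

$$I(v:\mathbf u)\le\frac{a\beta^2}{1-a}\le\frac{33^2\varepsilon^2}{n}\le\frac{\ln^2S}{S}\le Ae^{-t/\xi}.$$

In (a) and (b), each cell is a sum of two product functions. An interval cuts at most two cells, so Eq. (3) holds with rank four.

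In (b) and (c), each cell is within a factor $1\pm\beta$ of uniform, and a cut splits at most one cell. Since $\beta\to0$, Eq. (5) holds. The noise in (b) is also regular, because $p>\eta$ for large $N$.

Equation (15) is immediate in (a). In (b), we use $\rho=(1+\beta)/(1-\beta)$, for which Eq. (16) is at most $\lambda^{-2}(1-\beta^2)^{-1}=e^{2\kappa}$ per site.

### B. Lower bounds

The number of free signs is $L_0=n$ in (a) and (b), and $L_0=n2^t$ in (c). The Varshamov–Gilbert argument [20] supplies at least $e^{L_0/8}$ sign assignments, any two of which differ in at least a quarter of their entries. We show that any two of them, $\sigma$ and $\sigma'$, give distributions more than $2\varepsilon$ apart.

In (a), consider the event that exactly one flag equals one, that its cell has $\sigma_j\ne\sigma'_j$, and that $\sigma_j(\mathbf u)=1$ there. The two probabilities of this event differ by at least

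$$\frac n4\,a\beta(1-a)^{n-1}\ge\frac\beta{16}>2\varepsilon.$$

In (b) and (c), let $h_j$ be the fraction of inputs on which $\sigma_j$ and $\sigma'_j$ differ. Then $h=\sum_jh_j\in[n/4,n]$. In cell $j$, put $Z_j=(2v-1)[\sigma_j(\mathbf u)-\sigma'_j(\mathbf u)]/2$. With $x=h^{-1/2}$, the two distributions give

$$\mathbb E\,e^{ix\sum_jZ_j}=\prod_j\big(1-h_j+h_j\cos x\pm i\beta h_j\sin x\big).$$

The modulus is at least $1-hx^2/2=1/2$. The argument is $\pm(1+o(1))\beta\sqrt h$, where $33\varepsilon/2\le\beta\sqrt h\le1$. Hence the two expectations of $\sin(x\sum_jZ_j)$ have opposite signs and modulus greater than $4\varepsilon$. The total variation distance again exceeds $2\varepsilon$.

An estimate with error at most $\varepsilon$ therefore identifies the assignment. Suppose one observed sample has relative entropy at most $D_0$ from a reference distribution common to all assignments. Fano's inequality [20] shows that success probability $2/3$ with $M$ shots requires

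$$MD_0\ge L_0/12-\ln2.\tag{19}$$

We obtain the reference by omitting the term $\beta\sigma_j$ from Eq. (18). In (a) and (b), the noisy distribution of one cell differs from the noisy reference by $2^{-t}a\beta\lambda^{t+1}\sigma_j(\mathbf u)(2v-1)$. The noisy reference flag has mean $p+\lambda a\in[p,1/2]$. Bounding the relative entropy of each cell by its chi-square divergence gives

$$D_0\le\frac{n\,a^2\beta^2\lambda^{2t+2}}{p(1-p)}.$$

Equation (19) yields $M=\Omega(n^2\varepsilon^{-2}\lambda^{-2t})$ in (a) and $M=\Omega(n\varepsilon^{-2}\lambda^{-2t})$ in (b). In both cases $\lambda^{-2t}=\tilde\Omega(S^{2\kappa\xi})$, where the tilde hides powers of $\ln S$. For (b), this uses $t\beta^2\to0$.

In (c), we have $D_0\le n\beta^2$, and hence $M=\Omega(2^tn/\varepsilon^2)$. Repeating (c) with $t=0$ gives regular product noise and $M=\Omega(N/\varepsilon^2)$. This proves the last result.

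**Theorem 3.** *For the parameters fixed in this section, every estimator that reaches total variation error $\varepsilon$ with probability at least $2/3$ needs, in the worst case,*

*(a) $\tilde\Omega(NS^{1+2\kappa\xi})$ shots under the hypotheses of Theorem 2(a);*

*(b) $\tilde\Omega(S^{1+2\kappa\xi})$ shots under the hypotheses of Theorem 2(b);*

*(c) $\tilde\Omega(S^{1+\xi\ln2})$ shots to learn regular noise of Markov length $\xi$ and unrestricted rank;*

*(d) $\Omega(S)$ shots to learn regular noise under the hypotheses of Theorem 1.*

*Parts (a) and (b) hold even when the readout errors are independent and exactly known.*

## VI. Conclusions and Discussions

We have shown that regular short-range MPO readout noise can be characterized in polynomial time with a sample exponent arbitrarily close to one. This holds at every finite Markov length and for arbitrarily ill-conditioned tensors. Theorem 3(c) rules out the same guarantee for any method that assumes only regularity and a finite Markov length. For short-range MPS distributions, mitigation replaces the exponential overhead $e^{2\kappa N}$ of global inversion by the factor $S^{2\kappa\xi}$, and this exponent is optimal.

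The guarantees concern the algorithm given here and total variation distance. They do not establish convergence of the likelihood optimization in Ref. [3], whose simulations used relative Frobenius distance. The running time is a polynomial of high degree, which grows with $R$, $\xi$, and $1/\gamma$, and the output bond dimension is polynomial rather than constant. Mitigation uses twirling and requires a short-range ideal distribution, so it does not cover deep random circuits. Its lower bounds apply to classical post-processing and not to encoding before the measurement.

Two extensions remain open. One is almost linear calibration in polynomial time without regularity, where our bound has an extra factor $N$. The other is two-dimensional noise, for which a window contains order $\ln^2S$ qubits and the family of product tests is no longer of polynomial size.
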